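# The Price of Limited Delay in Robust Joint Source-Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract**

A block of $M$ source samples is sent over $N=\eta M$ uses of a Gaussian channel, with $\eta>1$. The transmitter knows only that the signal-to-noise ratio (SNR) lies in a range of about $6L$ dB. We show that the smallest worst-case ratio of the distortion to the Shannon limit is of order
$$L^{\eta}\left(1+\frac LM\right)^{\eta-1},$$
with constants independent of the delay $M$ and of the SNR range. Consequently, a delay proportional to the width of the range in dB is necessary and sufficient for staying within a bounded gap of the best delay-unlimited code. More generally, we determine, up to a factor independent of the delay, which non-saturating signal-to-distortion (SDR) curves a single mapping can achieve. The results hold for every memoryless source with bounded density and finite variance, and the lower bounds hold for arbitrary mappings.

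## I. INTRODUCTION

When a source is multicast, or sent over a slowly fading link, one mapping has to serve many noise levels. Two restrictions then separate it from the Shannon limit: the SNR is unknown, and the block length is finite. It is natural to ask how these two losses interact.

Ziv [1] showed that a smooth mapping cannot follow the optimum SDR curve under bandwidth expansion. Taherzadeh and Khandani [2] constructed a non-differentiable mapping of one source sample to $N$ dimensions whose distortion at noise variance $\sigma^2$ satisfies
$$D\le c_1\sigma^{2N}2^{c_2\sqrt{-\log_2\sigma}}. \tag{1}$$
This is the optimum slope. The slope was also studied by Bhattad and Narayanan [3], using superposition. For unlimited delay, bounds on robustness were obtained by Reznic, Feder and Zamir [4], Tian, Diggavi and Shamai [5], and Mendlovic and Feder [6]. These results do not say how the loss depends on the delay.

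Here we find the optimum loss as a joint function of the delay and the SNR range. Since the delay is a variable of the problem, both the construction and the converse must be free of dimension-dependent constants.

Section II fixes the model, and Section III states what the earlier bounds give. Section IV constructs codes from random partitions of the signal space into pieces of balls. Section V gives the matching lower bound. Section VI combines the two into the main result, Theorem 3. The longer proofs are in the appendices.

## II. SYSTEM MODEL AND THEORETICAL LIMITS

The source vector $X\in\mathbb R^M$ has i.i.d. components with a bounded density and finite variance. The uniform source of [2] and the Gaussian source are examples. A *mapping* is a measurable function $f:\mathbb R^M\to\mathbb R^N$ such that $S=f(X)$ satisfies $\mathrm E|S|^2\le N$. We call $M$ the delay, and we fix $\eta=N/M>1$. The receiver observes $Y=S+\sigma Z$, where $Z$ is standard Gaussian. The distortion is
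$$D(\sigma)=\frac1M\,\mathrm E\big|X-\mathrm E[X\mid Y]\big|^2 .$$
For $\sigma\le1$, the Shannon limit is of order $\sigma^{2\eta}$. We call $D(\sigma)/\sigma^{2\eta}$ the *loss*, and we write $\sigma_j=2^{-j}$.

Throughout, $c,C,C_1,\dots$ are positive constants that depend only on $\eta$, the source distribution, and the exponents $\alpha$ and $k$ where these occur. **They do not depend on $M$, $N$, the SNR range or the mapping.** We often use two facts: an $N$-dimensional ball of radius $\sqrt N w$ has volume at most $(Cw)^N$, and $\mathrm E(|Z|^2/N)^k\le C$.

The results are expressed through the increasing function
$$\Lambda(L)=L^\eta\max\{1,L/N\}^{\eta-1},\qquad L>0,$$
which satisfies
$$s^\eta\Lambda(L)\le\Lambda(sL)\le s^{2\eta-1}\Lambda(L)\qquad(s\ge1). \tag{2}$$
The *cost* of a loss $g$ is
$$\kappa(g)=\frac1{\Lambda^{-1}(g)}=\max\left\{g^{-1/\eta},\ (N^{\eta-1}g)^{-1/(2\eta-1)}\right\},\qquad\kappa(\infty)=0.$$
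The function $\Lambda$ enters both proofs through the same identity:
$$\beta=\min\{1,N\epsilon\},\quad w=\frac{\sigma}{\sqrt{\epsilon\beta}}\quad\Longrightarrow\quad \beta w^{2\eta}=\sigma^{2\eta}\Lambda(1/\epsilon). \tag{3}$$

## III. EARLIER CODES AND BOUNDS

For integers $j_0\ge0$ and $L\ge1$, the optimum worst-case loss over a range of $L$ octaves of $\sigma$ is
$$G(M,j_0,L)=\inf_f\ \sup_{\sigma_{j_0+L}\le\sigma\le\sigma_{j_0}}\frac{D(\sigma)}{\sigma^{2\eta}} .$$

### A. Minimum delay

For the uniform source, (1) gives $G(1,0,L)\le 2^{C\sqrt L}$. At one known SNR, hybrid digital-analog mappings lose a factor of order $(-\log\sigma)^{N-1}$ [2], [7], while the mappings of [2, Theorems 8 and 9] have bounded loss. These constructions protect each coordinate separately. Using them in parallel on a longer block brings no gain.

### B. Unlimited delay

For the Gaussian source, apply [5, Theorem 1] to $L+1$ receivers with noise levels $\sigma_{j_0},\dots,\sigma_{j_0+L}$. This places the delay-unlimited loss between $cL^{\eta-1}$ and $CL^\eta$. The upper bound, which also follows from [6], uses capacity-achieving codes and comes with no bound on the delay. The lower bound is insensitive to the delay.

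## IV. JOINT SOURCE-CHANNEL CODES BASED ON RANDOM BALL PARTITIONS

We keep the idea of [2] of using a signal set with guard gaps at every scale. In place of boxes, we use the random ball partitions known from metric embeddings [8]. As with the "spherical cubes" of [9], their advantage over cubes is a factor of order $\sqrt N$ in surface area.

Fix $w>0$ and $0<\epsilon\le1$, and put $r=\sqrt Nw$. Take a unit-intensity Poisson process on $\mathbb R^N\times(0,\infty)$, and view its points as centers with arrival times. Let $K(y)$ be the earliest center within distance $r$ of $y$. Almost surely, the level sets of $K$ partition $\mathbb R^N$ into countably many *cells*, each contained in a ball of radius $r$.

Call $y$ *safe* if the earliest center within distance $re^{\epsilon}$ of $y$ is within distance $re^{-\epsilon}$ of it. A fixed point is safe with probability $e^{-2N\epsilon}$. Let
$$T(y,z)=\inf\{s\ge0:K(y+sz)\ne K(y)\}.$$

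**Lemma 1** *Let $\beta=\min\{1,N\epsilon\}$ and $\sigma_*=w\sqrt{\epsilon\beta}$. For every $k>2$ and every $y$,*
$$\mathrm E\left[(\sigma_*/T(y,Z))^k\ \middle|\ y\text{ is safe}\right]\le C\beta .$$

*Proof:* See Appendix A. ∎

Now let target losses $g_0,g_1,\ldots\in(0,\infty]$ be given, with
$$\sum_{j\ge0}\kappa(g_j)\le1. \tag{4}$$
Put $\theta=(\eta-1)/(8\eta)$ and
$$\epsilon_j=\max\Big\{2^{-\theta j},\ \sup_i\kappa(g_i)2^{-\theta|i-j|}\Big\},\quad \beta_j=\min\{1,N\epsilon_j\},\quad w_j=\frac{\sigma_j}{\sqrt{\epsilon_j\beta_j}} .$$
Then $\epsilon_j\le1$, $w_0=1$, and
$$\sum_j\epsilon_j\le C,\qquad \frac{\epsilon_j}{\epsilon_i}\le2^{\theta|i-j|},\qquad \beta_j\ge2^{-j/8},\qquad w_j\le2^{-7j/8},\qquad w_{j}\le4w_{j+1}. \tag{5}$$

**Lemma 2** *There are partitions $K_1,K_2,\dots$ of $\mathbb R^N$ into countably many Borel cells, with each cell of $K_j$ contained in a ball of radius $\sqrt Nw_j$, and a set $\mathcal F\subset[-\frac12,\frac12]^N$ of volume at least $C^{-N}$, with the following property. If $S$ is uniform on $\mathcal F$, then for all $j\ge1$ and $\sigma>0$,*
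$$\Pr\{K_j(S+\sigma Z)\ne K_j(S)\}\le C\beta_j\left(\frac{\sigma}{\sigma_j}\right)^{2\eta}\min\left\{\frac\sigma{\sigma_j},\frac{\sigma_j}\sigma\right\}^{\eta-1}. \tag{6}$$

*Proof:* See Appendix B. ∎

**Scheme:** We describe the code for the uniform source on $[-\frac12,\frac12]^M$, starting with the decoder.

Number the cells of each partition by positive integers. Order the points $y\in\mathbb R^N$ lexicographically by their addresses $(K_1(y),K_2(y),\dots)$. Distinct points have distinct addresses, because $w_j\to0$. With $S$ uniform on $\mathcal F$, let
$$Q(y)=\Pr\{S\text{ precedes }y\}.$$
The lexicographic order embeds measurably in the real line, and $S$ has no atoms. Hence $Q(S)$ is uniform on $[0,1]$, and $S$ is almost surely a measurable function of $Q(S)$.

Let $H:[0,1]\to[-\frac12,\frac12]^M$ be the Hilbert curve [10]. It is continuous, and for each $l$ it maps the dyadic intervals of length $2^{-Ml}$ onto the distinct dyadic cubes of side $2^{-l}$. Thus it preserves measure, is one-to-one outside a null set, and satisfies
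$$\|H(u)-H(u')\|_\infty\le4|u-u'|^{1/M}. \tag{7}$$

The decoder is $\hat x=H\circ Q$. The vector $\hat x(S)$ has the source distribution, and $S=f(\hat x(S))$ almost surely for a measurable $f$ with values in $\mathcal F$. This $f$ is the encoder. It meets the power constraint, and $(X,f(X))$ has the same law as $(\hat x(S),S)$.

**Theorem 1** *If (4) holds, there is a single mapping such that, for all $j\ge0$,*
$$D(\sigma)\le Cg_j\,\sigma^{2\eta}\qquad\text{for }\ \sigma_{j+1}\le\sigma\le\sigma_j .$$
*The bound is achieved by a decoder that does not know $\sigma$.*

*Proof:* Consider the uniform source. Suppose the addresses of $y$ and $y'$ first differ at position $i$. All points between them in the order share their first $i-1$ symbols. Since $S$ has density at most $C^N$, we get $|Q(y)-Q(y')|\le(Cw_{i-1})^N$. (For $i=1$ this is trivial.) By (5) and (7),
$$\frac1M|\hat x(y)-\hat x(y')|^2\le Cw_i^{2\eta}.$$
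Summing over $i$ and using (3) and (6), the distortion of this decoder at any $\sigma>0$ is at most
$$C\sigma^{2\eta}\sum_{i\ge1}\Lambda(1/\epsilon_i)\min\left\{\frac\sigma{\sigma_i},\frac{\sigma_i}\sigma\right\}^{\eta-1}. \tag{8}$$
By (2) and (5),
$$\Lambda(1/\epsilon_i)\le2^{(\eta-1)|i-j|/4}\Lambda(1/\epsilon_j)\le2^{(\eta-1)|i-j|/4}g_j.$$
For $\sigma_{j+1}\le\sigma\le\sigma_j$, the sum in (8) is therefore at most $Cg_j$. Other sources are treated in Appendix C. ∎

## V. A LOWER BOUND FOR ALL MAPPINGS AND ALL DELAYS

We now show that (4) is necessary, up to a constant, for every *non-saturating* target. By this we mean an SDR curve whose slope is at least some $\alpha>1$ throughout its range. The condition concerns the target only. Nothing is assumed about the mapping.

**Theorem 2** *Let $\alpha>1$ and $0\le j_0\le m$. Let the finite positive numbers $\Delta_j=g_j\sigma_j^{2\eta}$ satisfy $\Delta_{j+1}\le4^{-\alpha}\Delta_j$ for $j_0\le j<m$. If some mapping has $D(\sigma_j)\le\Delta_j$ for $j_0\le j\le m$, then*
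$$\sum_{j=j_0}^m\kappa(g_j)\le C .$$

The proof measures the guard space of an arbitrary mapping by the Fisher information of the channel output. It then shows that little guard space forces large decoding cells.

We may assume $\alpha\le2$. Let $W_t$ be an independent standard Brownian motion in $\mathbb R^N$, and put $Y_t=S+W_t$ and $t_i=\sigma_i^2$. Let $\mathcal G_t$ be the $\sigma$-field generated by $(Y_s)_{s\ge t}$. Put $\xi_t=\mathrm E[W_t/t\mid Y_t]$. This is minus the score of $Y_t$, so $J(t)=\mathrm E|\xi_t|^2$ is its Fisher information. For $0<s\le t$,
$$\mathrm E[W_s/s\mid X,\mathcal G_t]=W_t/t,\qquad \mathrm E[W_s/s\mid\mathcal G_t]=\xi_t. \tag{9}$$
In particular, $J$ is nonincreasing and $J(t)\le N/t$.

In this section and in Appendices D and E, the parameters $\theta$ and $\epsilon_j$ are defined as follows. Put $\theta=(\alpha-1)/2$. Let $e_i=t_iJ(t_i)/N$ for $1\le i\le m$, and let $e_0=e_{m+1}=1$. Set
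$$\epsilon_j=\max_{0\le i\le m+1}e_i2^{-\theta|i-j|},\qquad V_j=\frac{\exp(2h(Y_{t_j})/N)}{4\pi e},$$
where $h$ is differential entropy in nats. The power constraint gives $V_j\le1$.

**Lemma 3** $\ \sum_{j=0}^m\epsilon_jV_j^{\theta/4}\le C$.

*Proof:* De Bruijn's identity [11] states that $\frac{d}{dt}h(Y_t)=J(t)/2$. Hence
$$\log\frac{V_i}{V_{i+1}}=\frac1N\int_{t_{i+1}}^{t_i}J(t)\,dt .$$
This lies between $0$ and $\log4$, and it is at least $\frac34e_i$ for $1\le i\le m$. For these $i$, we get $V_i^{\theta/4}-V_{i+1}^{\theta/4}\ge c\,e_iV_i^{\theta/4}$. Telescoping gives $\sum_{i=0}^{m+1}e_iV_i^{\theta/4}\le C$. Finally, $V_j\le4^{|i-j|}V_i$, so
$$\epsilon_jV_j^{\theta/4}\le\sum_i2^{-\theta|i-j|/2}e_iV_i^{\theta/4}.$$
Sum over $j$. ∎

Fix $j$ with $j_0\le j\le m$, and write
$$\epsilon=\epsilon_j,\qquad\beta=\min\{1,N\epsilon\},\qquad w=\frac{\sigma_j}{\sqrt{\epsilon\beta}},\qquad\tau=\frac{\Delta_j}\beta,\qquad R=\sqrt{M\tau}.$$
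Since $1\ge\beta\ge\epsilon\ge2^{-j}$, we have $\sigma_j\le w\le1$.

For a bounded measurable $F:\mathbb R^M\times\mathbb R^N\to\mathbb R^N$, define
$$I_i(F)=\mathrm E\left[F(X,Y_{t_i})\cdot W_{t_i}/t_i\right].$$
This quantity controls the effect of extra noise. For a bounded measurable scalar function $\phi$, put $P_s\phi(x,y)=\mathrm E\phi(x,y+\sqrt sZ)$. The heat equation and Gaussian integration by parts give
$$\mathrm E\phi(X,Y_{t_i+t})-\mathrm E\phi(X,Y_{t_i})=\frac12\int_0^tI_i(\nabla_yP_s\phi)\,ds. \tag{10}$$

**Lemma 4** *Suppose $\sigma_j\le\sigma_i\le w$. If $|F|\le R$ and $F$ is $1$-Lipschitz in $x$, then*
$$|I_i(F)|\le CR\sqrt{\frac N{\sigma_iw}} .$$

*Proof:* See Appendix D. ∎

The next lemma turns this into an entropy bound. The auxiliary variable $U$ is the one introduced by Ozarow [12] and used in [4], [5].

**Lemma 5** *Let $U=X+\sqrt\tau Z'$, where $Z'$ is an independent standard Gaussian vector in $\mathbb R^M$. Then*
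$$h(U,Y_{t_j})\ge N\log w-CN .$$

*Proof:* See Appendix E. ∎

*Proof of Theorem 2:* The vector $U$ can be estimated from $Y_{t_j}$ with squared error at most $\tau+\Delta_j\le2\tau$ per component. Therefore
$$h(U,Y_{t_j})\le h(Y_{t_j})+\frac M2\log(4\pi e\tau).$$
With Lemma 5 and (3), this gives
$$V_j^\eta\ge\frac{c\,w^{2\eta}}\tau=\frac{c\,\Lambda(1/\epsilon_j)}{g_j}.$$
Since $V_j\le1$ and $(2\eta-1)\theta/4\le\eta$, (2) yields
$$g_j\ge cV_j^{-\eta}\Lambda(1/\epsilon_j)\ge\Lambda\left(\frac{c'}{\epsilon_jV_j^{\theta/4}}\right).$$
Thus $\kappa(g_j)\le C\epsilon_jV_j^{\theta/4}$, and Lemma 3 finishes the proof. ∎

## VI. THE OPTIMUM TRADE-OFF BETWEEN DELAY AND ROBUSTNESS

**Theorem 3** *For all positive integers $M,N$ with $N/M=\eta>1$, and all integers $j_0\ge0$ and $L\ge1$,*
$$c\,L^\eta\left(1+\frac LM\right)^{\eta-1}\le G(M,j_0,L)\le C\,L^\eta\left(1+\frac LM\right)^{\eta-1},$$
*where $c$ and $C$ depend only on $\eta$ and the source distribution.*

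*Proof:* The expression in the statement is within constant factors of $\Lambda(L)$.

For the upper bound, apply Theorem 1 with $g_j=\Lambda(L)$ for $j_0\le j<j_0+L$ and $g_j=\infty$ otherwise.

For the lower bound, suppose a mapping has loss at most $g$ on the range. Theorem 2, with $g_j=g$ and $\alpha=\eta$, gives $L\kappa(g)\le C$. Hence $g\ge\Lambda(L/C)\ge c\Lambda(L)$. ∎

Taking the infimum over $M$ shows that limiting the delay to $M$ multiplies the optimum loss by a factor of order $(1+L/M)^{\eta-1}$. Up to a bounded total error, each doubling of the delay gains $10(\eta-1)\log_{10}2$ dB until $M$ reaches $L$. All further increases of the delay together gain only a bounded number of dB.

The same two theorems cover unequal requirements at different SNRs.

**Corollary 1** *Let $(g_j)$ be a non-saturating target on a finite or infinite interval of indices. If $\sum_j\kappa(g_j)\le1$, the target $(Cg_j)$ is achievable with delay $M$. Conversely, if $(g_j)$ is achievable with delay $M$, then $\sum_j\kappa(Cg_j)\le1$.*

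*Proof:* Combine Theorems 1 and 2 with $\kappa(s^{2\eta-1}g)\le\kappa(g)/s$ for $s\ge1$, which follows from (2). ∎

In particular, (1) can be improved and extended to every delay.

**Corollary 2** *Fix a design level $\sigma_{j_0}$, and put $\ell=2+|\log_2(\sigma/\sigma_{j_0})|$. For every delay there is a single mapping such that*
$$D(\sigma)\le C\sigma^{2\eta}\Lambda(\ell\log^2\ell)\qquad\text{for all }0<\sigma\le1.$$
*No mapping satisfies $D(\sigma)=O\big(\sigma^{2\eta}\Lambda(\ell\log\ell)\big)$ as $\sigma\to0$.*

*Proof:* The series $\sum1/(\ell\log^2\ell)$ converges, so Theorem 1 and (2) give the first claim. The second target is eventually non-saturating with $\alpha=(1+\eta)/2$. Since $\sum1/(\ell\log\ell)$ diverges, Theorem 2 excludes it. ∎

For $M=1$, the factor $2^{c_2\sqrt{-\log_2\sigma}}$ in (1) becomes $(\ell\log^2\ell)^{2N-1}$. The same mapping has bounded loss at its design level.

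## VII. CONCLUSIONS

An SNR uncertainty of $L$ octaves costs a factor of order $L^\eta$ in distortion, and a delay limit of $M$ samples costs a further factor of order $(1+L/M)^{\eta-1}$. One summability test describes all non-saturating SDR curves, uniformly in the delay.

We have not determined the best constants. For targets with stretches of slope one or less, Theorem 1 still applies, but we do not claim that its condition is necessary. The codes are obtained by a random construction, and their complexity is not addressed.

## APPENDIX A: PROOF OF LEMMA 1

It suffices to prove that, for every $k\ge2$ and $\sigma>0$,
$$\Pr\{T(y,Z)<\sigma\mid y\text{ is safe}\}\le C\beta(\sigma/\sigma_*)^k. \tag{11}$$
Indeed, using (11) with the exponents $2$ and $k+1$, the moment in the lemma is at most $C\beta\int_0^\infty s^{k-1}\min\{s^{-2},s^{-k-1}\}\,ds$. This integral is finite for $k>2$.

Take $y=0$, and rescale space so that $r=1$. The displacement becomes $v=\sigma Z/(\sqrt Nw)$. Markov's inequality gives
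$$\Pr\{9|v|^2>\epsilon\}\le C\left(\frac{\sigma^2}{\epsilon w^2}\right)^{k/2}=C\beta^{k/2}(\sigma/\sigma_*)^k\le C\beta(\sigma/\sigma_*)^k.$$
So we may restrict attention to $9|v|^2\le\epsilon$.

Let $\mathcal B$ be the ball of radius $e^\epsilon$ about $0$, and let $\omega$ be uniform in the unit ball. Given safety, $K(0)$ is distributed as $e^{-\epsilon}\omega$. Its arrival time has mean $1/\mathrm{vol}(\mathcal B)$, and the process outside $\mathcal B$ is unaffected. If $K$ is not constant on the segment $[0,v]$, one of two events occurs.

Case 1) $|K(0)-v|>1$. Given $v$, this has probability $\Pr\{|\omega-e^\epsilon v|>e^\epsilon\}$.

Case 2) An earlier center lies outside $\mathcal B$ and within distance $1$ of the segment. Its nearest point on the segment must be $v$, since otherwise its squared norm would be at most $1+|v|^2\le e^{2\epsilon}$. Given $v$, the expected number of such centers is therefore at most $\Pr\{|\omega+v|>e^\epsilon\}$.

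Both cases involve an event $|\omega+sv|>e^\epsilon$ with $|s|\le3$. Put $\Gamma=6|v\cdot\omega|/|\omega|$. This variable is independent of $|\omega|$ and is distributed as $6\sigma|Z_1|/(\sqrt Nw)$. When $9|v|^2\le\epsilon$, the event implies
$$|\omega|^2+\Gamma+\epsilon>1+2\epsilon,$$
so that $\Gamma>\epsilon$ and $|\omega|^2>1-\Gamma$. Since $\Pr\{|\omega|^2>1-a\}\le Na$, each case contributes at most
$$\mathrm E\left[\min\{1,N\Gamma\}\mathbf 1_{\Gamma>\epsilon}\right]\le\beta\,\mathrm E(\Gamma/\epsilon)^k\le C\beta\left(\frac{\sigma}{\epsilon\sqrt Nw}\right)^k.$$
As $\sigma_*\le\epsilon\sqrt Nw$, this proves (11). ∎

## APPENDIX B: PROOF OF LEMMA 2

Take independent ball partitions with parameters $(w_j,\epsilon_j)$, $j\ge1$. At level $j$ we have $\sigma_*=\sigma_j$. Let $\mathcal F$ be the set of points of the cube that are safe at every level. Each point of the cube belongs to $\mathcal F$ with probability
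$$\lambda=\exp\Big(-2N\sum_{j\ge1}\epsilon_j\Big)\ge C^{-N}.$$
We need one realization that is good at all levels. Define
$$q_j(y)=\mathrm E_Z\left[(\sigma_j/T_j(y,Z))^{\eta+1}+(\sigma_j/T_j(y,Z))^{3\eta-1}\right].$$
Let $\bar q_j$ be its mean given that $y$ is safe at level $j$. By stationarity, $\bar q_j$ does not depend on $y$. Put $\chi_j(y)=q_j(y)-\bar q_j$ if $y$ is safe at level $j$, and $\chi_j(y)=0$ otherwise. Lemma 1 and Jensen's inequality give
$$\bar q_j\le C\beta_j,\qquad\mathrm E\chi_j(y)=0,\qquad\mathrm E\chi_j(y)^2\le C\beta_j.$$

Let
$$\Xi_j=\frac1{\lambda\beta_j}\int_{\mathcal F}\chi_j(y)\,dy.$$
Independence of the levels gives $\mathrm E|\Xi_j|\le2\bar q_j/\beta_j\le C$.

The variable $\chi_j(y)$ depends only on the level-$j$ centers within distance $3\sqrt Nw_j$ of $y$. Thus pairs of points at distance more than $6\sqrt Nw_j$ contribute nothing to $\mathrm E\,\Xi_j^2$, as one sees by conditioning on the other levels. By (5),
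$$\mathrm E\,\Xi_j^2\le\frac{(Cw_j)^N}{\lambda^2\beta_j}\le(C2^{-3j/4})^N.$$
Use the first-moment bound for a bounded number of initial levels, and the second-moment bound for the rest. This gives $\mathrm E\sum_j|\Xi_j|\le C_1$.

Since $\mathrm E\,\mathrm{vol}(\mathcal F)=\lambda$, some realization satisfies
$$1+\sum_j|\Xi_j|\le(1+C_1)\,\frac{\mathrm{vol}(\mathcal F)}\lambda .$$
For this realization, $\mathrm{vol}(\mathcal F)\ge C^{-N}$, and the average of $q_j$ over $\mathcal F$ is at most $\bar q_j+(1+C_1)\beta_j\le C\beta_j$ for every $j$. The event in (6) implies $T_j(S,Z)\le\sigma$. Markov's inequality, with each of the two exponents in $q_j$, now proves (6). ∎

## APPENDIX C: CODING FOR NON-UNIFORM SOURCES

First let $X$ have any absolutely continuous law $\nu$ on the source cube. Let $\nu'$ be the average of $\nu$ and the uniform law. The pullback of $\nu'$ under $H$ has density at least $\frac12$ on $[0,1]$, so its quantile function $\varphi$ is strictly increasing and $2$-Lipschitz.

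Use the decoder $H\circ\varphi\circ Q$, and define the encoder as before. The bound (8) then holds for the source $\nu'$. It also holds for $\nu$, because $\nu\le2\nu'$.

For an unbounded source, we separate the integer part, as in [2, Appendix C]. Write $X=A+X'$, with $A\in\mathbb Z^M\subset\mathbb Z^N$ and $X'$ in the source cube. For a large absolute constant $C_2\ge4$, there are points $z(a)\in\mathbb R^N$, $a\in\mathbb Z^M$, such that
$$|z(a)-C_2a|\le C_2\sqrt N,\qquad|z(a)-z(a')|>4\sqrt N\quad(a\ne a').$$
To see this, choose them one at a time. Only indices with $|a-a'|\le3\sqrt N$ can conflict with $a$, and there are at most $C_0^N$ of these, for an absolute constant $C_0$. Each excludes at most a fraction $(4/C_2)^N$ of the available ball. So $C_2>4C_0$ suffices.

Transmit $z(A)+f(X')$, divided by a constant $C_3\ge1$ chosen to meet the power constraint. After rescaling, the noise is $W=C_3\sigma Z$. The receiver finds the nearest point $z(\hat a)$, subtracts it, and decodes $X'$.

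If $|W|\le\sqrt N$, then $\hat a=A$. This event contributes at most (8) evaluated at $C_3\sigma$, which is within a constant factor of (8) at $\sigma$.

If $|W|>\sqrt N$, then $|z(\hat a)-z(A)|\le3|W|$. Hence $|\hat a-A|\le3|W|$, and the total error is at most $4|W|$. This event contributes at most
$$\frac{16}M\,\mathrm E\left[|W|^2(|W|^2/N)^{\eta-1}\right]\le C\sigma^{2\eta}.$$
Since (4) implies $g_j\ge1$, Theorem 1 follows. ∎

## APPENDIX D: PROOF OF LEMMA 4

Write $\|\cdot\|_2$ for the root mean square, and put $r_i=\sigma_i/\sigma_j$. Let $\rho(x,x')=\min\{|x-x'|,R\}$. Call a bounded field $F$ *admissible* if
$$|F(x,y)-F(x',y)|\le\rho(x,x').$$
If $F$ is as in the lemma, then $F/2$ is admissible.

Let $\delta_l$ be the infimum of $\|\rho(X,\hat x(Y_{t_l}))\|_2$ over all estimators $\hat x$. It is nonincreasing in $l$, and
$$\delta_l^2\le M\Delta_l\le R^2\beta r_l^{2\alpha}\qquad(j\le l\le m). \tag{12}$$

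*Step 1: Telescoping over the noise levels.* We claim that, for admissible $F$ and $0\le i\le m$,
$$|I_i(F)|\le\|F(X,Y_{t_i})\|_2\sqrt{J(t_i)}+3\Sigma_i,\qquad\Sigma_i=\sum_{l=i}^m\delta_l\sqrt{\frac{Ne_{l+1}}{t_{l+1}}}. \tag{13}$$
Take nearly optimal estimates $\hat X_l=\hat x_l(Y_{t_l})$ for $i\le l\le m$, and let $\hat X_{m+1}=X$. Put $F_l=F(\hat X_l,Y_{t_i})$ and $\Omega=W_{t_{m+1}}/t_{m+1}$. By (9),
$$I_i(F)=\mathrm E[F_i\cdot\Omega]+\sum_{l=i}^m\mathrm E[(F_{l+1}-F_l)\cdot\Omega].$$
Here $F_i$ is $\mathcal G_{t_i}$-measurable, and $F_{l+1}-F_l$ is $\mathcal G_{t_{l+1}}$-measurable for $l<m$. By (9), we may replace $\Omega$ in these terms by $\xi_{t_i}$ and $\xi_{t_{l+1}}$, respectively. For the last term, $\|\Omega\|_2^2=Ne_{m+1}/t_{m+1}$.

Up to arbitrarily small errors,
$$\|F_i\|_2\le\|F(X,Y_{t_i})\|_2+\delta_i,\qquad\|F_{l+1}-F_l\|_2\le2\delta_l.$$
The Cauchy-Schwarz inequality and $J(t_i)\le Ne_{i+1}/t_{i+1}$ give (13).

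*Step 2: Reduction to a bound on $\Sigma_i$.* Put $a_i=\Sigma_iw/(R\sqrt N)$. It suffices to prove
$$a_i\le C\qquad(0\le i\le m). \tag{14}$$
Indeed, suppose $\sigma_j\le\sigma_i\le w$. Since $\epsilon\le\sqrt{\epsilon\beta}=\sigma_j/w$, we have $e_i\le\epsilon r_i^\theta\le\sigma_i/w$. Hence $J(t_i)\le N/(\sigma_iw)$, and (13) and (14) give the lemma.

By the definition of $\epsilon$, the $l$th term in the sum defining $a_i$ is at most
$$C\,\frac{\delta_l}{R\sqrt\beta}\cdot\frac{2^{\theta|l-j|/2}}{r_l}. \tag{15}$$
For $l\ge j$, (12) bounds this by $Cr_l^{\alpha-1-\theta/2}$, which is summable. So (14) holds for $i\ge j$.

If $\beta=1$, then for $l<j$ the inequality $\delta_l\le R$ bounds (15) by $Cr_l^{\theta/2-1}$, which is also summable. It remains to treat $i<j$ when $\beta=N\epsilon<1$.

*Step 3: Growth of the truncated error when $\beta<1$.* Put
$$R_i=R\min\{1,r_i^\alpha\},\qquad\rho_i(x,x')=\min\{|x-x'|,R_i\},$$
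$$d_i=\inf_{\hat x}\mathrm E\rho_i(X,\hat x(Y_{t_i})),\qquad b_i=\frac{d_i}{R\beta r_i}.$$
We claim that
$$b_{i-1}\le\tfrac23b_i+C(1+a_i)\qquad(1\le i\le m). \tag{16}$$

Fix an estimator $\hat x$, and put $\phi(x,y)=\rho_i(x,\hat x(y))$. Let $\psi(s)=\mathrm E\phi(X,Y_{t_i+s})$, and let $\psi^*$ be the supremum of $\psi$ on $[0,3t_i]$. Consider the field
$$F_s(x,y)=\sqrt s\,\nabla_yP_s\phi(x,y)=\mathrm E[\phi(x,y+\sqrt sZ)Z].$$
Every square-integrable scalar function $g$ satisfies $|\mathrm E[g(Z)Z]|\le\|g(Z)\|_2$. Therefore $F_s$ is admissible, and $\|F_s(X,Y_{t_i})\|_2^2\le R_i\psi^*$ for $s\le3t_i$. By (10) and (13),
$$\psi^*\le\psi(0)+\sqrt{3t_i}\left(\sqrt{R_i\psi^*J(t_i)}+3\Sigma_i\right).$$
Now $\sqrt{3t_iR_i\psi^*J(t_i)}\le\psi^*/4+3R_it_iJ(t_i)$. Moreover,
$$R_it_iJ(t_i)\le R_i\beta2^{\theta|i-j|}\le R\beta r_i,\qquad\sigma_i\Sigma_i=R\beta r_ia_i.$$
It follows that
$$\mathrm E\rho_i(X,\hat x(Y_{t_{i-1}}))\le\psi^*\le\tfrac43\psi(0)+CR\beta r_i(1+a_i). \tag{17}$$

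If $i\le j$, then $\rho_{i-1}=\rho_i$, so $d_{i-1}\le\psi^*$.

If $i>j$, the truncation level changes, and we modify the estimate. Let $\hat X=\hat x(Y_{t_{i-1}})$ and $\bar X=\mathrm E[X\mid Y_{t_{i-1}}]$. Use $\hat X$ when $|\hat X-\bar X|\le R_i/2$, and use $\bar X$ otherwise. On the event $|X-\bar X|\le R_i/4$, the resulting error is at most $\rho_i(X,\hat X)$ in either case. By (12), the complementary event has probability at most $16M\Delta_{i-1}/R_i^2\le C\beta$. Hence
$$d_{i-1}\le\psi^*+C\beta R_{i-1}\le\psi^*+CR\beta r_i.$$
Take the infimum over $\hat x$ in (17), and use $r_{i-1}=2r_i$. This proves (16).

*Step 4: Closing the recursion.* Since $e_{m+1}=1$, we have $\beta\ge\epsilon\ge(r_m/2)^\theta$. With (12), this gives
$$b_m\le r_m^{\alpha-1}\beta^{-1/2}\le2.$$
The sequence $a_i$ is nonincreasing, so (16) implies $b_i\le C(1+a_{i+1})$ for $i<m$.

For $i<j$ we have $\delta_i^2\le Rd_i=R^2\beta r_ib_i$. By (15) and $\theta\le\frac12$,
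$$a_i-a_{i+1}\le Cr_i^{-1/4}\sqrt{b_i}\le Cr_i^{-1/4}(1+a_{i+1}).$$
Therefore
$$1+a_i\le(1+a_j)\prod_{l\ge1}(1+C2^{-l/4})\le C,$$
which proves (14). ∎

## APPENDIX E: PROOF OF LEMMA 5

We compare the laws of $(U,Y_t)$ at successive noise levels, using test functions with bounded Hessian. This step was suggested by the comparison of Zolotarev and Wasserstein distances in [13]. The test functions come from the regularization of Lasry and Lions [14].

*Step 1: A cutoff function.* Let $\mathcal A$ be a nonempty set in a Euclidean space, and let $b>0$. We construct $\Phi$ with values in $[0,1]$ such that $\Phi=1$ on $\mathcal A$, $\Phi=0$ at distance at least $b$ from $\mathcal A$, and
$$|\nabla\Phi|\le6/b,\qquad\mathrm{Lip}(\nabla\Phi)\le24/b^2. \tag{18}$$
By scaling, take $b=1$. Let $d$ be the distance to $\mathcal A$, and put
$$\psi(z)=\sup_v\left[d(v)^2-2|v-z|^2\right].$$
Then $d^2\le\psi\le2d^2$. The function $\psi+2|z|^2$ is convex, being a supremum of affine functions. The function $\psi-2|z|^2$ is concave, being the supremum over $v$ of the jointly concave function $(d(v)^2-|v|^2)-|v-2z|^2$.

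Hence $\nabla\psi$ exists and is $4$-Lipschitz. Since $\psi\ge0$, this also gives $|\nabla\psi|^2\le8\psi$. The function $\Phi=(1-\psi)_+^2$ satisfies (18).

*Step 2: One change of noise level.* Let $p_i$ be the density of $(U,Y_{t_i})$, and define
$$\Psi_i(\lambda)=\int(p_i-\lambda)_+\,du\,dy,\qquad\zeta_i=(\sigma_i/w)^{1/12}.$$
We claim that, for $\sigma_j\le\sigma_i\le w$ and $\lambda>0$,
$$\Psi_{i-1}(\lambda e^{-2N\zeta_i})\ge\Psi_i(\lambda)-C\zeta_i^2. \tag{19}$$

Write $\zeta=\zeta_i\le1$, and use the coordinates $z=(u/\sqrt\tau,y/\sigma_i)$. In these coordinates, $p_i$ is a constant multiple of a mixture of unit-covariance Gaussian densities. Hence $\log p_i+|z|^2/2$ is convex, and
$$\mathrm E|\nabla_z\log p_i(U,Y_{t_i})|^2\le M+N\le2N.$$
Let
$$\mathcal A=\{p_i\ge\lambda,\ |\nabla_z\log p_i|\le\sqrt N/\zeta\}.$$
By Markov's inequality, $\int_{\mathcal A}(p_i-\lambda)\ge\Psi_i(\lambda)-2\zeta^2$. If $\mathcal A$ is empty, this proves (19).

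Otherwise, take the cutoff $\Phi$ of Step 1 in the coordinates $z$, with $b=\zeta^2\sqrt N$. By convexity, within distance $b$ of $\mathcal A$ we have
$$p_i\ge\lambda\exp(-N\zeta-N\zeta^4/2)\ge\lambda',\qquad\text{where }\lambda'=\lambda e^{-2N\zeta}.$$

Regard $\Phi$ as a function of $(u,y)$, and put $\phi(x,y)=\mathrm E\Phi(x+\sqrt\tau Z',y)$. By (18), $\nabla_yP_s\phi$ is bounded by $6/(b\sigma_i)$, and its Lipschitz constant in $x$ is at most $24/(b^2\sigma_i\sqrt\tau)$. Since $\sqrt\tau\ge R/\sqrt N$, it equals $24/(\zeta^4\sqrt N\sigma_iR)$ times a field of the kind in Lemma 4. By (10),
$$\left|\int\Phi\,(p_{i-1}-p_i)\right|\le C\sigma_i^2\cdot\frac1{\zeta^4\sqrt N\sigma_iR}\cdot R\sqrt{\frac N{\sigma_iw}}=C\zeta^2.$$
Consequently,
$$\Psi_{i-1}(\lambda')\ge\int\Phi\,(p_{i-1}-\lambda')\ge\int\Phi\,(p_i-\lambda')-C\zeta^2\ge\int_{\mathcal A}(p_i-\lambda)-C\zeta^2.$$
This proves (19).

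*Step 3: Iteration.* Let $B$ bound the density of one source sample. The density of $U$ is at most $B^M$, and the conditional density of $Y_{t_l}$ given $U$ is at most $\sigma_l^{-N}$. So $p_l\le B^M\sigma_l^{-N}$.

Suppose $\sigma_j\le\sigma_l\le w$, and apply (19) for $i=j,j-1,\dots,l+1$. The numbers $\zeta_i$ form a geometric sequence, so
$$\Psi_j(\lambda)\le\Psi_l(\lambda e^{-C_4N})+C\zeta_l^2.$$
The first term on the right vanishes at $\lambda=\lambda_l:=e^{C_4N}B^M\sigma_l^{-N}$. Therefore
$$\Pr\{p_j(U,Y_{t_j})>2\lambda_l\}\le2\Psi_j(\lambda_l)\le C\zeta_l^2.$$
For $l>j$, this probability is zero.

Let $l_0$ be the index with $w/2<\sigma_{l_0}\le w$. Since $\lambda_{l+1}=2^N\lambda_l$,
$$-h(U,Y_{t_j})=\mathrm E\log p_j(U,Y_{t_j})\le\log(2\lambda_{l_0})+CN\sum_{l\ge l_0}\zeta_l^2\le-N\log w+CN.$$
∎
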